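\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\fr}{\mathfrak}
\newcommand{\X}{\mathcal X}

\begin{document}
\title{Tight Lagrangian submanifolds in complex flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every tight Lagrangian submanifold of a complex flag manifold is the maximum
locus of a product of holomorphic sections of degree at most two. Its mod $2$
Betti numbers are bounded by those of the ambient space. We classify the tight
Lagrangian submanifolds of $G/T$ for all simply laced $G$ and all invariant
K\"ahler metrics; the globally tight ones are exactly the real forms. We also
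construct tight Lagrangian submanifolds which are not homogeneous.
\end{abstract}

\section{Introduction and main results}

Let $M$ be an adjoint orbit of a compact semisimple Lie group $G$, with its
canonical K\"ahler structure. These \emph{complex flag manifolds} are the simply
connected compact homogeneous K\"ahler manifolds. Following Oh \cite{Oh}, a closed
connected Lagrangian submanifold $L\subset M$ is \emph{globally tight} if
\[
\#(L\cap gL)=SB(L,\Z_2)
\]
for all $g\in G$ for which the intersection is transversal. It is \emph{tight} if
this holds for such $g$ near the identity. Here $SB$ is the sum of the Betti
numbers $b_k$, which are always taken over $\Z_2$. Oh asked the following
question for Hermitian symmetric spaces, and it makes sense for every $M$.

\bigskip\noindent
{\bf Problem.} Which Lagrangian submanifolds are tight? Must they be real forms?
\bigskip

Oh \cite{Oh} answered it for $\C P^n$, and Iriyeh and Sakai \cite{IS} for
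$S^2\times S^2$. Gorodski and Podest\`a \cite{GP} treated $\Z_2$-homology spheres
in irreducible flag manifolds. In the other direction, real forms are globally
tight. This is due to Tanaka and Tasaki \cite{TT} in the symmetric case, and to
Ikawa, Iriyeh, Okuda, Sakai and Tasaki \cite[Corollary 1.2]{IIOST} in general.

Our first result holds with no hypothesis on $M$ or on the topology of $L$.
Let $W^P$ be the set of Weyl group elements indexing the Schubert cells of $M$,
and $\ell$ the length function. A \emph{simple line} is a translate of a
one-dimensional Schubert variety.

\begin{thm}\label{A}
Let $L$ be a tight Lagrangian submanifold of a complex flag manifold $M$.
\begin{enumerate}
\item[(i)] There are holomorphic sections $f_a$ of line bundles on $M$ and numbers
$c_a>0$ such that $L$ is the maximum locus of $\prod_a|f_a|^{c_a}$, for invariant
Hermitian norms. The divisor $D=\bigcup_a\{f_a=0\}$ meets a generic simple line of
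each type in at most two points, and $M\setminus D$ deformation retracts onto $L$.
\item[(ii)] There is a subset $W_L\subset W^P$ with
$\sum_k b_k(L)q^k=\sum_{w\in W_L}q^{\ell(w)}$. In particular
\[
b_k(L)\le b_{2k}(M)\quad\text{for all }k,\qquad SB(L,\Z_2)\le\chi(M).
\]
\end{enumerate}
\end{thm}

Equality holds for the split real form of any $M$. Taking $k=1$, we see for
instance that tight tori exist only in products of two-spheres.

Our second result solves the Problem for the generic orbits of all groups whose
simple factors are of type $A$, $D$ or $E$. These include the manifold of complete
flags in $\C^m$ for every $m$. We realize orbits in $i\fr g$.

\begin{thm}\label{B}
Let $G$ be simply laced and $M\cong G/T$ any regular orbit. A Lagrangian
submanifold $L\subset M$ is tight if and only if
\[
L=c+\Ad(K)y,
\]
where $(G,K)$ is a symmetric pair with decomposition $\fr g=\fr k\oplus\fr m$, the
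group $K$ is connected, $y\in i\fr m$, and $c$ is central in $i\fr k$.
\end{thm}

\begin{cor}\label{C}
In these spaces the globally tight Lagrangian submanifolds are exactly the real
forms, that is, those with $c=0$.
\end{cor}

The pairs that occur are quasi-split. Hence $c$ can be nonzero only in factors
$SU(p+q)$ with $|p-q|\le1$. There $L$ consists of the matrices
$\left(\begin{smallmatrix}c_1I_p&Z\\ Z^*&c_2I_q\end{smallmatrix}\right)$ in which
$Z$ has prescribed distinct positive singular values. For $p=q=1$ these are
latitude circles, and $G=SU(2)^2$ gives the theorem of \cite{IS}. For $(p,q)=(2,1)$
they are the Gelfand--Cetlin spheres of \cite{NU}, which exist for every invariant
K\"ahler metric. So the K\"ahler--Einstein condition in \cite[Theorem 1(c)]{GP} is
needed only for global tightness.

We do not classify tight Lagrangian submanifolds in the remaining flag manifolds.
The next result shows that Theorem \ref{B} does not extend to all of them.

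\begin{pro}\label{D}
For $m\ge3$, the flag manifold $SO(2m+1)/(U(1)\times U(m-1))$ carries an invariant
K\"ahler metric with a tight Lagrangian submanifold $S^{2m-1}\times SO(m)$ that is
not an orbit of a group of holomorphic isometries.
\end{pro}

As in \cite{Oh,IS,GP}, we start from the tightness of height functions. We then
complexify $L$ and replace the unitary translates of $L$ by positive ones. This
gives a family of functions, parametrized by $G^\C/G$, in which critical points
are never born or killed. Section 3 extracts the divisor $D$ from this family,
and Section 4 counts critical points at infinity in $G^\C/G$. Section 5 restricts
$D$ to flag manifolds of rank at most three. Section 6 reconstructs the symmetric
pair, and Section 7 treats the examples.

The description in Theorem \ref{A}(i) is modelled on that of Lagrangian orbits in
\cite{BG}. The bookkeeping in Section 5 is suggested by the theory of spherical
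varieties \cite{Kn}, and Lemma \ref{rec} by Tanaka--Yamaguchi prolongation
\cite{Ya}. No results from these three sources are used.

\section{Preliminaries}

\subsection{Potentials}

Assume that $G$ is simply connected. Let $\langle\,,\rangle$ be the Killing form of
$\fr g^\C$, and $*$ the antilinear involution fixing $i\fr g$. Fix a Borel subgroup
$B=T^\C N$ and a dominant $\lambda\in i\fr t$ with centralizer $H\subset G$. Put
\[
M=\Ad(G)\lambda=G^\C/P,\qquad O=\Ad(G^\C)\lambda,\qquad n=\dim_\C M .
\]
Let $\fr u^-$ be the sum of the negative eigenspaces of $\mathrm{ad}\,\lambda$.
Define $z:O\to M$ by $z(\Ad(g)\lambda)=gP$. It is the identity on $M=O\cap i\fr g$.

A \emph{potential} is a local holomorphic function $u$ on $G^\C$, taken up to a
constant, whose derivative along each left-invariant field $\xi\in\mathrm{Lie}\,P$
is $\langle\lambda,\xi\rangle$. The formula
\[
\langle p_u(gP),\xi\rangle=\tfrac{d}{dt}\big|_{t=0}\,u(e^{t\xi}g)
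\]
defines a local section $p_u$ of $z$. Its image $\Lambda$ is a complex Lagrangian
submanifold of $O$. All Lagrangian sections arise in this way, because the
differential of $\langle\lambda,g^{-1}dg\rangle$ is, up to sign, the pull-back of
the symplectic form of $O$.

The \emph{frames} of $u$ are the elements of
$\hat\Lambda=\{g:\Ad(g)\lambda\in\Lambda\}$. At a frame,
\[
u(g\exp Y)=u(g)+\tfrac12S_g(Y,Y)+O(|Y|^3)\qquad(Y\in\fr u^-)
\]
for a symmetric form $S_g$.

Let $\kappa(g)=\langle\lambda,\log A(g)\rangle$, where $A(g)$ is the middle factor
of the Iwasawa decomposition of $g$. For $o=aG$ in $X=G^\C/G$, put
\[
F_o(gP)=\kappa(a^{-1}g)-\re u(g).
\]
A point of $M$ is critical for $F_o$ exactly when $\Ad(a^{-1})p_u\in M$ there. So
the critical points of $F_o$ form the fibre over $o$ of
\[
\pi:\X=\hat\Lambda/H\to X,\qquad gH\mapsto gG .
\]
With $|Y|^2=\langle\lambda,[Y^*,Y]\rangle$, the Hessian at $gH$ is
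\begin{equation}\label{hess}
|Y|^2-\re S_g(Y,Y).
\end{equation}
Its eigenvalues are $1\pm\sigma_j$, where the $\sigma_j$ are the singular values of
$S_g$. Along the flow $\varphi_t(gH)=ge^{t\lambda}H$ it becomes, in fixed
coordinates, the strictly increasing family
$|\Ad(e^{-t\lambda})Y|^2-\re S_g(Y,Y)$. If $S_g$ is nondegenerate, this family
degenerates exactly $n$ times, counted with nullity.

\subsection{Folds}

We call $u$ \emph{fold-free} if $\pi$ has no Whitney fold. Equivalently, no $F_o$
has a critical point of nullity one whose third derivative along the kernel is
nonzero.

Consider more generally a real analytic map $\pi$ between $d$-manifolds. Suppose
that $d\pi$ is locally equivalent to the direct sum of an identity matrix and an
analytic symmetric matrix $Q$. Suppose also that the derivative of $Q$ along some
nonvanishing analytic vector field is definite on $\ker Q$. Call a local
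irreducible factor of $\det Q$ \emph{contracted} if the complexification of $\pi$
has rank at most $d-2$ on its zero set.

\begin{lem}\label{hyp}
The number of real zeros of each factor on a short orbit segment, counted with
multiplicity, is positive and locally constant. The map $\pi$ has no folds if and
only if all factors are contracted. In that case its critical values have
codimension at least two.
\end{lem}

\begin{proof}
Along an orbit, $\det Q$ vanishes to order equal to the nullity, and the index of
$Q$ changes by the same amount. By Weierstrass preparation, $\det Q$ is therefore a
unit times a monic polynomial in the flow parameter with only real roots. Each
factor inherits this property, so its real zeros form a hypersurface.

Suppose a factor is not contracted. At a generic real zero, $d\pi$ then has a
one-dimensional kernel transversal to the hypersurface, and $\det Q$ has a simple
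zero. This is a fold. The remaining assertions are immediate.
\end{proof}

\subsection{Localization}

Let $\eta\in i\fr t$ have centralizer $G'\subset G$, and let $w\in G$ normalize
$T$. Split $\Ad(w)\fr u^-=\fr u_+\oplus\fr u_0\oplus\fr u_-$ according to the sign
of $\mathrm{ad}\,\eta$. Near the flag manifold $M'=G'wP/P$ we use the coordinates
$k\exp(Y_++Y_-)wP$, with $k\in G'$ and $Y_\pm\in\fr u_\pm$.

Let $o=ae^{s\eta}G$ with $a\in G'^\C$, and substitute $\Ad(e^{s\eta})Y_-$ for $Y_-$.
As $s\to\infty$, the function $F_o$ converges smoothly on compact sets, up to
constants, to
\begin{equation}\label{lim}
\Phi=\kappa(a^{-1}k\exp(Y_-)w)-\re u(k\exp(Y_+)w).
\end{equation}
The first term has a nondegenerate minimum in $Y_-$ at $0$. Indeed, it is strictly
plurisubharmonic and invariant under $e^{it\eta}$.

Suppose that $Y_+\mapsto u(k\exp(Y_+)w)$ has a nondegenerate critical point. Its
critical value is then a potential $u'$ on $M'$. Near these points $\Phi$ is the
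function $F'_{aG'}$ attached to $u'$, plus a nondegenerate form of index
$\dim_\C\fr u_+$. Since folds are stable, we obtain the following.

\begin{lem}\label{loc}
If $u$ is fold-free, so is $u'$. Each nondegenerate critical point of $F'_{aG'}$
gives, for large $s$, exactly one critical point of $F_o$ nearby in the above
coordinates. Its index is larger by $\dim_\C\fr u_+$.\qed
\end{lem}

The lemma also applies after translating $u$ by any element of $G^\C$. When $w=1$
and $\eta$ is dominant, $u'$ is just the restriction of $u$ to $M'$.

\section{The divisor of a tight Lagrangian submanifold}

Call $u$ \emph{admissible} if it is fold-free and $u=\sum c_a\log f_a$. Here
$c_a>0$, and the $f_a$ are irreducible sections of line bundles on $M$, viewed as
functions on $G^\C$. We then write $D=\bigcup\{f_a=0\}$ and $U=M\setminus D$.

On a resolution of $(M,D)$ with normal crossings, the differential of $F_{eG}$ is
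\begin{equation}\label{res}
-\re\sum m_i\,dy_i/y_i+(\text{bounded}),\qquad m_i>0,
\end{equation}
where the $y_i$ are local equations of the boundary. Hence $|p_u|\to\infty$ along
$D$. So $\Lambda=p_u(U)$ is closed in $O$, and $\pi$ is proper.

\begin{pro}\label{div}
If $L$ is tight, there is an admissible potential such that $L=\Lambda\cap M$, the
form $S$ is nondegenerate over $L$, and Theorem \ref{A}(i) holds.
\end{pro}

\begin{proof}
\emph{Step 1: algebraic pieces.} For $g$ near $1$, the submanifold $g^{-1}L$ is the
graph of an exact form $d\psi_g$ in a Weinstein neighbourhood of $L$. For
$g=e^{it\xi}$, the function $\psi_g/t$ tends to the height function
$\pm\langle\cdot,\xi\rangle$. So all nondegenerate height functions are perfect. As
$L$ lies in a sphere, it is taut in $i\fr g$; compare \cite{GP}.

We use two known facts. A small tube around a taut submanifold is a Dupin
hypersurface \cite{Pi}, and so it is proper Dupin on a dense open set. A connected
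proper Dupin hypersurface is an open subset of a real algebraic set \cite{CCJ}.

Thus each point $x$ of a dense open set $L^\circ\subset L$ has a neighbourhood that
is open in the smooth real locus of an irreducible, $*$-invariant, Lagrangian
subvariety $\Lambda\subset O$. Let $\Lambda^0$ be the set of smooth points of
$\Lambda$ where $z$ is a local isomorphism and $S$ is nondegenerate. It is
connected. It contains $x$, because $L$ is totally real and \eqref{hess} has
nullity $n$ there.

\emph{Step 2: the potentials of $\Lambda^0$ are fold-free.} Near $(1,x)$, consider
the complex manifold
\[
\Gamma=\{(g,p)\in G^\C\times\Lambda:\Ad(g)p\in\Lambda\}
\]
with its projection to $G^\C$. It has two real forms. One is
$\Gamma_1=\{g\in G,\ p\in L\}$. The other is $\X$, embedded by
$gH\mapsto((gg^*)^{-1},\Ad(g)\lambda)$; it is fixed by the involution
$(g,p)\mapsto(g^*,(\Ad(g)p)^*)$.

Lemma \ref{hyp} applies to both. On $\Gamma_1$ take $Q$ to be the Hessian of
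$\psi_g$, and use the flow $(ge^{itp},p)$. The derivative of $Q$ is definite
because $\langle p,\cdot\rangle$ has a nondegenerate maximum on $M$ at $p$.

The map $\Gamma_1\to G$ has no fold near $(1,x)$. Otherwise there would be nearby
$g_\pm$ such that $\psi_{g_+}$ is a Morse function with two critical points in a
small ball, while $\psi_{g_-}$ has none there. Gluing the two with a cut-off
function would give a Morse function with $SB(L,\Z_2)-2$ critical points.

So all factors of the Jacobian at $(1,x)$ are contracted. Now count the zeros of
contracted factors on a complete flow line of $\X$ over $\Lambda^0$. By Lemma
\ref{hyp} this number is locally constant, and it equals $n$ at $x$. It therefore
equals $n$ everywhere, which accounts for all zeros.

\emph{Step 3: simple lines.} By Lemma \ref{loc}, the restriction of a local
potential to a simple line is fold-free. At a frame on the line, write
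\[
u=u_2t^2+u_3t^3+\cdots,\qquad \kappa=\tfrac m2\log(1+|t|^2),\quad m>0 .
\]
If $u_2\equiv0$, then $u$ is $m$ times the logarithm of a linear form.

Otherwise rescale the frame so that $u_2=m/2$. The kernel of \eqref{hess} is then
the real axis, so $\re u_3=0$. Hence the holomorphic function $u_3^2/u_2^3$, which
is independent of the frame, takes values in $(-\infty,0]$. It is therefore
constant. For $a\log(1+bt)+b\log(1-at)$ with $a,b>0$ and $a+b=m$, this constant is
$-8(a-b)^2/(9abm)$, which takes every value in $(-\infty,0]$. By uniqueness for the
resulting third order equation,
\[
u=a\log l_1+b\log l_2,\qquad a,b>0,
\]
with linear forms $l_1,l_2$. The exponents are holomorphic and real as the line
varies, so they are locally constant.

\emph{Step 4: rationality.} Differentiate this formula as the line is translated.
Every branch of $p_u$ is then a rational function on a generic simple line, with at
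most two poles, all simple.

Every prime divisor meets the generic simple lines of some type transversally. So
the generically finite map $z:\Lambda\to M$ has no branch divisor. By purity of the
branch locus and $\pi_1(M)=1$, it is birational.

The closed form $du$ has simple poles along prime divisors $\{f_a=0\}$, with
residues $c_a>0$. Comparing degrees on simple lines, we see that
$du-\sum c_a\,d\log f_a$ descends to a holomorphic form on $M$. So it vanishes.
Folds occur along real hypersurfaces, so there are none over the complement of
$\Lambda^0$ either. Thus $u$ is admissible and $\Lambda=p_u(U)$.

\emph{Step 5: $L=\Lambda\cap M$.} The class of $D$ is bounded. So there is $d$ such
that every variety $\Lambda$ arising in Step 1 is cut out by polynomials of degree
at most $d$. For $y\in L$, let $I_y$ be the space of such polynomials that vanish
on $L$ to infinite order at $y$. Its dimension is upper semicontinuous. Choose
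$x\in L^\circ$ where it is minimal, and use the $\Lambda$ belonging to $x$.

The set $\{y:I_y=I_x\}$ is closed. Indeed, at a limit point the formal germ of $L$
lies in $\Lambda$ and has dimension $n$, so it is Zariski dense in $\Lambda$. The
set is also open. Near one of its points the spaces $I_y$ have constant dimension
and are the kernels of a fixed finite jet map. So they vary smoothly, and they are
locally constant on the dense set $L^\circ$. Therefore $L\subset\Lambda$.

The critical set of the exhaustion $F_{eG}=-\sum c_a\log|f_a|$ is the real locus
$\Lambda\cap M$, which is an $n$-manifold. So \eqref{hess} has nullity $n$ there,
and all $\sigma_j$ equal $1$. Thus $F_{eG}$ is a Morse--Bott function with only
minima. Since $U$ is connected, the critical set is connected and $U$ retracts
onto it. It therefore equals $L$.
\end{proof}

\section{Counting critical points}

Let $u$ be admissible, and let $C_w=NwP/P$ for $w\in W^P$. The critical points of
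$t\mapsto u(gtw)$, $t\in N$, regarded as a function on $gC_w\cap U$, are the points
of $\Lambda\cap\Ad(gN)w\lambda$. For generic $g$ they are nondegenerate, by
Kleiman's theorem that a generic translate is transversal \cite{Kl}. Let $n_w$ be
their number.

\begin{pro}\label{count}
Every Morse function $F_o$ has $\sum_{\ell(w)=k}n_w$ critical points of index $k$.
Moreover $n_w\le1$ for all $w$.
\end{pro}

\begin{proof}
By Lemma \ref{hyp}, the set $E\subset X$ of critical values of the proper
semi-algebraic map $\pi$ has codimension at least two. So $\pi$ is a covering over
the connected set $X\setminus E$, and the number of critical points of each index
is constant there.

\emph{The covering is trivial.} As $X$ is simply connected, it suffices to study
meridians of codimension two strata $\mathcal S$ of $E$. By Hardt's theorem
\cite{Ha}, we may assume that $\pi$ is topologically trivial over $\mathcal S$. We
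may also assume that the strata of $\pi^{-1}(\mathcal S)$ map submersively to
$\mathcal S$. Let $o\in\mathcal S$, and let $\Sigma$ be a component of $\pi^{-1}(o)$
containing a degenerate point.

The critical value is a function on $\X$. Its differential at $gH$ is the pull-back
of a covector $\xi(gH)\in T^*_{gG}X$ of length $|\lambda|$, dual to minus the
velocity of $\pi\circ\varphi_t$. This covector determines the point of the fibre.
The critical value is constant on components of fibres. So all $\xi(y)$ with
$y\in\Sigma$ have the same restriction to $T_o\mathcal S$. Hence $\xi$ embeds
$\Sigma$ in a round circle, parallel to the conormal plane of $\mathcal S$.

The degenerate locus meets every flow line near the degenerate point, and it lies
over $\mathcal S$. By dimension, $\Sigma$ is a curve, all of whose points are
degenerate. In particular the circle has positive radius, so the projected flow
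lines are not tangent to $\mathcal S$. Consequently $\pi^{-1}(\mathcal S)$ meets
each short flow line near $\Sigma$ exactly once. It is thus a topological
hypersurface, and $\Sigma$ is the whole circle.

Each of the two sides of this hypersurface contains a loop
$\varphi_{\pm\epsilon}(\Sigma)$, which projects to a meridian of $\mathcal S$. So
each side covers a punctured neighbourhood with degree one. The local monodromy is
therefore trivial.

\emph{Behaviour at infinity.} Let $\eta$ be regular dominant and $g$ generic, and
put $o_s=ge^{s\eta}G$. After translating $u$, we may assume $g=1$. Let
$p_s\in\Lambda$ be critical for $F_{o_s}$ along a sequence $s\to\infty$. As
$\Ad(e^{-s\eta})p_s\in M$, the negative root components of $p_s$ tend to zero, and
its Cartan component is bounded.

Suppose $p_s$ is unbounded. A limit $\nu$ of $p_s/|p_s|$ then lies in
$\mathrm{Lie}\,N$. It is a nonzero covector at a point of $D$, and it annihilates
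the Schubert cell through that point. By \eqref{res}, it also annihilates the image
of the tangent space of a boundary stratum of the resolution. For generic $g$ these
two spaces are transversal \cite{Kl}, a contradiction.

So, along a subsequence, $p_s\to p\in\mathrm{Lie}\,B$. The limit of
$\Ad(e^{-s\eta})p_s$ lies in $M$ and has no positive root components. It therefore
equals some $w\lambda$, which is also the Cartan component of $p$. Thus
$p\in\Lambda\cap\Ad(N)w\lambda$. Conversely, by Lemma \ref{loc} each such $p$ gives
exactly one critical point of $F_{o_s}$, of index $\ell(w)$. This proves the first
assertion.

\emph{The bound $n_w\le1$.} The variety
$\{(g,p):p\in\Lambda\cap\Ad(gN)w\lambda\}$ is a bundle over $\Lambda$ with
irreducible fibres. So it is a connected $n_w$-fold covering of a Zariski open
subset of $G^\C$. If $n_w>1$, some loop $g_t$ there moves one point of a fibre to
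another. For large $s$ the loop $g_te^{s\eta}G$, perturbed off $E$, then has
nontrivial monodromy. This is impossible.
\end{proof}

Call an admissible potential \emph{perfect} if
\begin{equation}\label{perf}
b_k(U)=\sum_{\ell(w)=k}n_w\qquad\text{for all }k .
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}]
Part (i) is Proposition \ref{div}. For $o=e^{\epsilon\xi}G$ we have
$F_o=F_{eG}-\epsilon\langle\cdot,\xi\rangle+O(\epsilon^2)$. For generic $\xi$ and
small $\epsilon$, its critical points therefore correspond to those of the height
function on $L$. There are $SB(L,\Z_2)=SB(U,\Z_2)$ of them. So $u$ is perfect, and
we take $W_L=\{w:n_w=1\}$.
\end{proof}

\section{Restrictions in rank two and three}

In this section and the next, $\lambda$ is regular and $G$ is simply laced. For a
set $J$ of nodes of the Dynkin diagram, a \emph{$J$-fibre} is a fibre of
$G^\C/B\to G^\C/P_J$. The $\{i\}$-fibres are the \emph{$i$-lines}. A divisor
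\emph{involves} $i$ if it has positive degree on $i$-lines.

Let $u$ be perfect. If $D$ meets a generic $i$-line in $k$ points, then
$n_{s_i}=k-1$, so $k\le2$. Call $i$ \emph{linear} if $k=1$ and \emph{quadratic} if
$k=2$. From now on, $f_i$ denotes the reduced equation of the union of the
components of $D$ that involve $i$.

\begin{lem}\label{inh}
\begin{enumerate}
\item[(1)] The restriction of $u$ to a generic $J$-fibre is perfect.
\item[(2)] Let $i,i'\notin J$ be non-adjacent linear nodes with $f_i=f_{i'}$, and
suppose that $f_i$ involves no node of $J$. Let $\Delta\not\equiv0$ be the
determinant of the bilinear form $f_i$ on the $\{i,i'\}$-fibres. Then a generic
$J$-fibre carries a perfect potential with divisor $D\cup\{\Delta=0\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma \ref{loc} with a dominant $\eta$ vanishing exactly on $J$. Take $w=1$
in case (1), and $w=s_is_{i'}$ in case (2).

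In case (2), $f_i$ is a polynomial $Att'+bt+b't'+e$ on $\fr u_+$, where $A$ does not
vanish on the $J$-fibre. Its critical value is $\Delta/A$. So if $c$ is the exponent
of $f_i$, then $u'$ differs from $u$ on the $J$-fibre by
$c\log\Delta-2c\log A$. In both cases $u'$ is admissible, with the stated divisor.

Near $Y_-=0$, suitable fibre coordinates bring \eqref{lim} to the form
\[
F'+|Y_-|^2\qquad\text{or}\qquad F'+|Y_-|^2-c\log|1+tt'| .
\]
Here $t$ and $t'$ lie in mutually dual Hermitian line bundles. Take $F'$ to be a
Morse function, and use a metric defined by unitary connections and a Morse--Smale
metric for $F'$. Downward trajectories leaving critical points satisfy $Y_-=0$ and
$t'=\bar t$. They stay in a compact set until $\Phi$ falls below any prescribed
level. Those that connect two critical points lie in the zero section.

For large $s$ and a suitable metric on $U$, the Morse differential of $F'$ is
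therefore a block of the Morse differential of $F_o$. The latter vanishes mod $2$
because $u$ is perfect. Hence so does the former.
\end{proof}

We will often use the following remark. If $i$ is linear, projection along the
$i$-lines makes $U$ a bundle of affine lines over its image.

\begin{lem}\label{nodes}
A component of $D$ that involves a quadratic node involves no other node. Any
other component involves either one node or two non-adjacent nodes.
\end{lem}

\begin{proof}
The group $H_1(U;\Z_2)$ is generated by the meridians of the components of $D$,
with one relation for each node. A linear node kills a generator. A quadratic node
identifies two generators or imposes nothing. By \eqref{perf}, $b_1(U)$ equals the
number of quadratic nodes. This forces the first assertion.

Now let a component involve a set $I$ of linear nodes, and restrict to a generic
$I$-fibre. The divisor remains irreducible, since its components would all have the
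same class and its degrees are one. Projecting along $i$-lines, we see that $U$ is
homotopy equivalent to the complement of a subvariety of codimension at least two
in a flag manifold. So $b_2(U)=|I|-1$.

For $i\ne j$ in $I$, the equation on the cell of $s_js_i$ is $A(t_j)t_i+B(t_j)$.
Here $A$ is linear and nonconstant, and $B\neq0$ at its zero. So $n_{s_js_i}=1$.
By \eqref{perf}, the number $|I|-1$ is at least $\binom{|I|}2$ plus the number of
edges in $I$. This gives the second assertion.
\end{proof}

Accordingly, a linear node is either \emph{single} or \emph{paired} with another
node. We define three kinds of sections on $M$.
\begin{itemize}
\item For quadratic $i$, let $\Delta_i$ be the discriminant of $f_i$ on $i$-lines.
\item For a pair $\{i,i'\}$, let $\Delta_{ii'}$ be the determinant of Lemma
\ref{inh}.
\item For adjacent linear nodes $i,j$, the sections $f_i$ and $f_j$ restrict on an
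$\{i,j\}$-fibre to linear forms on $\C^3$ and its dual. Let $\Delta_{ij}$ be their
pairing.
\end{itemize}
Let $\mathcal R$ be the collection of the following sets $\delta$: the quadratic
nodes, the pairs, and the sets of two adjacent single nodes with
$\Delta_{ij}\not\equiv0$. Let $s_\delta$ be the longest element of the Weyl group of
$\delta$.

On the cell of $s_\delta$ there is one critical point. In the three cases, the
terms $a\log l_1+b\log l_2$, $\ c\log f_i$ and $a\log f_i+b\log f_j$ have the
critical values
\begin{gather*}
\tfrac{a+b}2\log\Delta_i-b\log l_1-a\log l_2,\qquad c\log\Delta_{ii'}-c\log f_i,\\
(a+b)\log\Delta_{ij}-b\log f_i-a\log f_j ,
\end{gather*}
up to constants. The first two formulas are direct. In the third case the maximum
locus of $|f_i|^a|f_j|^b$ is, for a suitable Hermitian metric, a Lagrangian
$3$-sphere. So $S$ is nondegenerate and a critical point exists. The formula then
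follows from $SL_3$-invariance and homogeneity in $f_i$ and $f_j$. This argument
gives $n_{s_is_js_i}=1$ for all adjacent linear nodes with
$\Delta_{ij}\not\equiv0$.

Taking critical values in two stages, we find for $\delta\in\mathcal R$ and
$k\notin\delta$ that
\begin{equation}\label{rule}
n_{s_ks_\delta}=\#\{\text{zeros of }f_k\Delta_\delta\text{ on a generic
$k$-line}\}-1 .
\end{equation}
In the next three lemmas we work on a generic fibre for the nodes mentioned. We use
\eqref{perf}, \eqref{rule} and $n_w\le1$ on that fibre.

\begin{lem}\label{a}
Let $i$ be quadratic and $j$ adjacent to $i$, so that $f_i$ is a conic in $\C P^2$.
Either this conic is smooth and $f_j$ is the dual conic, or it is a pair of lines
and $f_j$ is the linear form given by their common point. In particular, $\Delta_i$
is proportional to $f_j$ or $f_j^2$.
\end{lem}

\begin{proof}
The discriminant $\Delta_i$ is the dual conic, or the square of the singular point
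$v$.

Suppose $j$ is quadratic. By \eqref{rule}, the zeros of $\Delta_i$ are zeros of
$f_j$, and the same holds with $i,j$ interchanged. If one of the conics is smooth,
we are done. Otherwise $f_j=vv'$, and the line joining $v$ and $v'$ is a component
of $f_i$. Then $U$ is a $\C^*$-bundle over $\C^*\times\C$, so $b_2\le1$. But
$n_{s_is_j}=n_{s_js_i}=1$, a contradiction.

Suppose $j$ is linear, given by a point $v'$. By \eqref{rule} the conic is
singular. Then $U\simeq(\C^*\times\C)\setminus\{v'\}$ has $b_2=0$. So
$n_{s_js_i}=0$, which means $v=v'$.
\end{proof}

For a plane $E\subset\C^4$, let $l_E$ be the Pl\"ucker form $F_2\mapsto E\wedge F_2$.

\begin{lem}\label{b}
Let $\delta=\{i,i'\}$ be a pair, and let $j$ be adjacent to $i$. If $j$ is linear,
then $\Delta_{ij}=0$. Moreover:
\begin{enumerate}
\item[(1)] If $j$ is not adjacent to $i'$, then $j$ is linear and
$\Delta_\delta\propto f_j$.
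\item[(2)] If $j$ is adjacent to $i'$ and quadratic, then $\Delta_\delta\propto f_j$.
\item[(3)] If $j$ is adjacent to $i'$ and linear, then either
$\Delta_\delta\propto f_j^2$, or $\Delta_\delta=f_jh$ with $h\not\propto f_j$. In
the latter case, $f_jh$ satisfies the conclusion of Lemma \ref{a} with respect to
both $i$ and $i'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $f_i$ is a bilinear form of rank two on $\C^3\times\C^2$, and
$\Delta_\delta$ is given by its kernel $v\in\C P^2$. The linear form $f_i(\cdot,t)$
varies with $t$, so by Lemma \ref{a} the node $j$ is not quadratic. Let $f_j$ be
given by the point $v'$. Then $U\simeq\C P^2\setminus\{v,v'\}$. If $v\ne v'$, then
$b_3=1$, whereas $n_{s_js_\delta}=n_{s_is_js_i}=1$. So $v=v'$, and $\Delta_{ij}=0$.

In (2) and (3) the fibre consists of the flags $F_1\subset F_2\subset F_3$ in
$\C^4$. The divisor of $f_i$ is $\{AF_1\subset F_3\}$, where $A$ is a matrix defined
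modulo scalars. By irreducibility, $A$ has no eigenspace of dimension three or
more. We have $\Delta_\delta=\det(A:F_2\to\C^4/F_2)$. If $E=\ker(A-\mu)$ is a plane
and $I=\mathrm{im}(A-\mu)$, then $\Delta_\delta=l_El_I$.

(2) By \eqref{rule}, the only other possibility is $f_j=l_+l_-$ with
$\Delta_\delta=l_+^2$. By Lemma \ref{a}, $f_i$ is then the resultant of $l_+$ and
$l_-$. That is, $A=l_+\wedge l_-$ in $\fr{so}_6=\fr{sl}_4$.

If $\mathrm{span}(l_+,l_-)$ were totally isotropic, $A$ would have rank one. If it
were nondegenerate, $\Delta_\delta$ would not be a square. Hence $l_+=l_E$ with
$E=\ker A=\mathrm{im}\,A$, and $l_-\perp l_+$. So $l_-$ is an affine linear function
on $\{l_+\ne0\}\cong\C^4$, and $U$ is homotopy equivalent to a $\C P^1$-bundle over
$S^1$. Thus $b_3=1$. But $n_{s_js_\delta}=n_{s_\delta s_j}=1$, a contradiction.

(3) Write $f_j$ as a $2$-form $\omega$. Then $U\simeq Y\setminus Z$, where
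\[
Y=\{F_2\subset F_3:\omega|_{F_2}\ne0\},\qquad Z=\{AF_2\subset F_3\}.
\]
If $\omega$ is symplectic, then $Y\simeq\C P^3$. If it is decomposable, then $Y$ is
homotopy equivalent to the complement of a line in $\C P^3$.

The set $Z$ has codimension at least two. Its components of codimension two are as
follows. The locus $F_2=F_3\cap A^{-1}F_3$ is one, provided $\Delta_{ij}\ne0$. The
others are the loci $F_3\supset I$, for the planes $I$ above with
$l_I\not\propto\omega$. Let $e$ be the number of the latter. The exact sequence of
$(Y,Y\setminus Z)$ gives
\[
b_3(U)\le[\Delta_{ij}\ne0]+e-\epsilon .
\]
Here a bracket is $1$ or $0$ according as its content holds or fails, and
$\epsilon=[\omega\text{ is symplectic and }e>0]$. On the other hand,
\[
b_3(U)\ge[\Delta_{ij}\ne0]+[\Delta_{i'j}\ne0]+n_{s_js_\delta},
\]
and $n_{s_js_\delta}\ge e$ by \eqref{rule}. Hence $\Delta_{i'j}=0$, $\epsilon=0$ and
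$n_{s_js_\delta}=e$. By symmetry, $\Delta_{ij}=0$.

If $e=0$, then $\Delta_\delta\propto\omega^2$. If $e=1$, then $\omega=l_E$ is
decomposable. The vanishing of $\Delta_{ij}$ and $\Delta_{i'j}$ says that $A$ acts
as a scalar on $E$ and on $\C^4/E$. As $\Delta_\delta$ is not a square, the two
scalars differ. So we may take $A$ to be a projection with kernel $E$ and image
$I$, and $h=l_I$. For generic $F_3$, the line joining the points $E\cap F_3$ and
$I\cap F_3$ is $F_3\cap A^{-1}F_3$. This and the dual statement are the conclusion
of Lemma \ref{a}.
\end{proof}

\begin{lem}\label{c}
Let $\delta=\{i,j\}\in\mathcal R$ consist of two single nodes, and let $k\neq i$ be
adjacent to $j$. Then $k$ is linear, $\Delta_\delta\propto f_k$, and
$\Delta_{jk}=0$.
\end{lem}

\begin{proof}
On the flags of $\C^4$, the section $f_i$ is a linear form $l$ and $f_j$ is a
$2$-form $\omega$. The section $\Delta_\delta$ is given by the point
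$v=l\wedge\omega\ne0$. Put $V=\{F_2:\omega|_{F_2}\ne0\}$ and
$\Pi=\{F_2\in V:F_2\subset\ker l\}\cong\C^2$.

Suppose $k$ is quadratic. By Lemma \ref{a}, a generic plane section of the quadric
$f_k$ is singular. So $f_k=v_1v_2$, and $\omega=l_E$ with
$E=\mathrm{span}(v_1,v_2)$. Then $U$ is homotopy equivalent to a $\C^*$-bundle over
$\C^4\setminus\Pi\simeq S^3$. Thus $b_4\le1$. But
$n_{s_ks_\delta}=n_{s_\delta s_k}=1$, a contradiction.

So $f_k$ is given by a point $v'$. Then $U\simeq V\setminus(\Pi\cup\Pi')$, where
$\Pi'=\{F_2\in V:v'\in F_2\}$.

If $\omega$ is symplectic, then $V$ retracts to $\mathbb HP^1$, which meets $\Pi$
transversally in one point. So $b_3\le1$. But $\Delta_{ij}$ and $\Delta_{jk}$ are
both nonzero, which gives $b_3\ge2$.

Thus $\omega=l_E$ and $V=\C^4$, and $v$ is the point $E\cap\ker l$. Suppose
$v'\notin E$. The complement of the two affine planes $\Pi,\Pi'$ has $b_4\le1$. But
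$v\ne v'$ and $E+v'\ne\ker l$, so \eqref{rule} gives
$n_{s_ks_\delta}=n_{s_is_{\{j,k\}}}=1$. This is a contradiction.

So $v'\in E$, which means $\Delta_{jk}=0$. Now $\Pi'$ is empty and $U\simeq S^3$.
Hence $n_{s_ks_\delta}=0$, and $v=v'$.
\end{proof}

Call $j$ \emph{exceptional} if the second alternative of Lemma \ref{b}(3) holds.
Let $h_j$ be the irreducible factor of $\Delta_\delta$ on $M$ that restricts to $h$.
It is not a component of $D$.

\begin{lem}\label{exc}
For every exceptional $j$, replace $f_j$ by $f_jh_j$ and regard $j$ as quadratic.
Then the conclusions of Lemmas \ref{nodes}--\ref{c} still hold, and no node is
exceptional.
\end{lem}

\begin{proof}
The other nodes involved in $\Delta_\delta$ are adjacent to just one of $i,i'$. By
Lemma \ref{b}(1), $h_j$ involves none of them. For the potentials $u'$ of Lemma
\ref{inh}(2), the node $j$ is quadratic. So Lemma \ref{nodes}, applied to $u'$,
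shows that $j$ is single for $u$. The edges from $j$ to $i$ and $i'$ are covered by
Lemma \ref{b}(3).

It remains to consider a third neighbour $k$ of $j$. We apply the preceding lemmas
to $u'$. With $J=\{j,k\}$, Lemma \ref{a} shows that $k$ is linear and that the
conclusion of that lemma holds for $f_jh_j$. If $k$ were paired with $k'$, then
Lemma \ref{b}(1) with $J=\{j,k,k'\}$ would make $j$ linear. So $k$ is single. If $l$
is a single neighbour of $k$ other than $j$, then Lemma \ref{c} with $J=\{j,k,l\}$
gives $\Delta_{kl}=0$.

Finally, $k$ and $l$ have at most two neighbours each, one of which is single. So
they are not exceptional, and the modifications at different nodes do not interact.
\end{proof}

We keep this modification from now on. Every prime divisor meets some generic
simple line, and $\Delta_\delta$ involves exactly the nodes adjacent to $\delta$.
The lemmas therefore give
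\begin{equation}\label{mono}
\Delta_\delta=\text{const}\cdot\prod_{k\text{ adjacent to }\delta}f_k^{\,m_k},
\qquad m_k>0\quad(\delta\in\mathcal R),
\end{equation}
where each distinct section $f_k$ is taken once. They also show that the members of
$\mathcal R$ are disjoint.

\section{Classification of tight Lagrangian submanifolds in $G/T$}

Let $e_i,Y_i$ be Chevalley generators of $\fr n^+$ and $\fr n^-=\fr u^-$. For any
potential, the tangent space of $\hat\Lambda$ at $g$, translated to the identity,
is the sum of $\fr t^\C$ and the graph of a map $\theta_g:\fr n^-\to\fr n^+$. This
map satisfies
\begin{equation}\label{sym}
S_g(Y,Y')=-\langle\lambda,[\theta_gY,Y']\rangle .
\end{equation}
Let $X_Y$ be the vector field $Y+\theta Y$ on $\hat\Lambda$. Write
$\theta=\sum_{d\ge2}\theta_d$, where $\theta_d$ raises heights by $d$. Thus
$\theta_2$ records the numbers $S(Y_i,Y_j)$.

\begin{lem}\label{rec}
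There are polynomial maps $P_d$, depending only on $G$ and $\lambda$, with the
following property. If $X_{Y_i}\theta_2=0$ for all $i$, then
$\theta_d=P_d(\theta_2)$ for all $d$.
\end{lem}

\begin{proof}
The bracket $[X_Y,X_{Y'}]$ is tangent to $\hat\Lambda$. Denoting components in
$\fr n^\pm$ by subscripts, we get
\begin{multline*}
[Y,\theta Y']_++[\theta Y,Y']_+-\theta[Y,Y']\\
=\theta([Y,\theta Y']_-+[\theta Y,Y']_-)-[\theta Y,\theta Y']
-(X_Y\theta)Y'+(X_{Y'}\theta)Y .
\end{multline*}
In degree $d$, the left side is the Chevalley--Eilenberg differential
$\partial\theta_d$, with coefficients in $\fr g^\C/\fr b^-$. The right side involves
only the $\theta_e$ with $e<d$ and their derivatives along $X_Y$, where $Y$ has
height at least $-(d-2)$.

The field $X_{[Y_i,Y]}$ differs from $[X_{Y_i},X_Y]$ by torus directions and by
fields $X_{Y''}$ with $Y''$ closer to height zero. The coefficients are components
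of $\theta$ of degree at most $1+|\mathrm{ht}\,Y|$. So, by induction, the right side
is a universal polynomial in $\theta_2$.

It remains to show that $\partial$ is injective on maps $\phi$ of degree $d\ge3$ for
which \eqref{sym} is symmetric. We may assume that $\phi$ is a cocycle of a single
weight $\mu$.

Extend the values $\phi(Y_i)$ to a $\fr g^\C$-valued derivation of the free Lie
algebra. Its values on the Serre relations lie in $\fr b^-$ and have nonnegative
height. So they vanish, unless $\mu=2\alpha_i+\alpha_j$ with $i,j$ adjacent. Outside
this case we obtain a cocycle in $Z^1(\fr n^-,\fr g^\C)$.

By Kostant's theorem \cite{Ko}, $H^1(\fr n^-,\fr g^\C)$ is represented by the maps
$Y_i\mapsto e_{-s_i\beta}$, where $\beta$ is the highest root of a simple factor.
These have degree at most two. So $\phi=[e,\cdot]_+$ for a root vector $e$ of height
$d$. Symmetry gives $\langle\lambda,[e,[Y,Y']]\rangle=0$ for all $Y,Y'$, and hence
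$e=0$.

If $\mu=2\alpha_i+\alpha_j$, put $e=\phi(Y_i)$. Then $\phi[Y_i,Y_j]=[e,Y_j]$.
Symmetry on $Y_i$ and $[Y_i,Y_j]$ gives
$\mu(\lambda)\langle e,[Y_i,Y_j]\rangle=0$. So $e=0$ and $\phi=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{B}]
Let $L$ be tight, with perfect potential $u$. We introduce an auxiliary potential
$u_0$ of weight $\rho$, the half sum of the positive roots. It is the sum of
$\frac12\log f_i$ over the quadratic nodes and of $\log f_i$ over the remaining
distinct sections. Let $\Lambda_0$, $S$ and $\theta$ refer to $u_0$.

\emph{Step 1: the hypothesis of Lemma \ref{rec}.} The entry $S(Y_i,Y_j)$ depends
only on the restriction of $u_0$ to an $\{i,j\}$-fibre. Up to a nonzero constant,
it equals
\[
\Delta_i/f_i^2,\qquad \Delta_{ij}/f_i^2,\qquad \Delta_{ij}/(f_if_j)
\]
respectively when $i=j$ is quadratic, when $\{i,j\}$ is a pair, and when $i,j$ are
adjacent linear nodes. The first two formulas are direct, and the third follows
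from $SL_3$-invariance and homogeneity.

Suppose $i$ is quadratic and $j$ is adjacent to it. By Lemma \ref{a}, some element
of $SL_3$ fixes the flag, preserves both divisors, and acts nontrivially with
weight $\alpha_i+\alpha_j$. For a smooth conic, take a diagonal matrix of signs in
an adapted orthogonal basis. For a pair of lines, rescale the vector spanning their
common point. Hence $S(Y_i,Y_j)=0$. The remaining entries vanish trivially.

So $S(Y_i,Y_j)\ne0$ exactly when $\{i,j\}\in\mathcal R$. By \eqref{mono}, each such
entry is a Laurent monomial in the $f_k$.

Now $X_{Y_i}f_k=Y_if_k$, since $f_k$ is right $N$-invariant. This vanishes if $f_k$
does not involve $i$. Otherwise it is a multiple of $f_k\,Y_iu_0$, which is zero on
frames. So Lemma \ref{rec} applies.

\emph{Step 2: homogeneity.} Fix $x\in L$ at which no $f_k$ vanishes, and a frame $g$
of $u_0$ over $x$. Let $\fr t_0\subset\fr t^\C$ be the common kernel of the weights
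$\alpha_i+\alpha_j$, for $\{i,j\}\in\mathcal R$. By Lemma \ref{rec}, $\theta$ is
constant along the $X_{Y_i}$ and along $\fr t_0$.

Let $\fr k_0$ be the Lie algebra generated by $\fr t_0$ and the elements
$Y_i+\theta_gY_i$, and $K_0$ the corresponding connected group. Then
$gK_0\subset\hat\Lambda_0$ near $g$, and $\fr k_0$ maps onto
$\fr g^\C/\mathrm{Lie}\,B$. So $gK_0g^{-1}$ has an open orbit in $\Lambda_0$ and
preserves $\Lambda_0$. It therefore preserves each polar divisor of $du_0$, and so
it preserves $\Lambda$.

In particular, $\Ad(g)\fr t_0$ fixes $x$ and preserves the quadratic form attached
to $u$ on $T_xM$. That form is nondegenerate by Proposition \ref{div}. Hence the
action on $T_xM$ has trace zero, that is, $\rho(\fr t_0)=0$.

\emph{Step 3: the diagram involution.} Since $\rho(\fr t_0)=0$, every node lies in a
member of $\mathcal R$. So $\mathcal R$ is the set of orbits of an involution $\tau$
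of the nodes. Moreover $\alpha_i$ and $\alpha_{\tau i}$ have equal coefficients in
$2\rho$. By the tables of root systems, adjacent nodes have equal coefficients only
in the middle of a component $A_{2m}$.

We check that $\tau$ preserves adjacency. Let two members $\delta,\delta'$ of
$\mathcal R$ be joined by an edge. If $\delta'$ is a pair, then \eqref{mono} shows
that both of its nodes are adjacent to $\delta$. This settles the case where
$\delta$ is quadratic. It also settles the case where $\delta$ is the middle of
$A_{2m}$.

Suppose both are pairs. If a node of $\delta'$ were adjacent to both nodes of
$\delta$, then by Lemma \ref{b}(3) its partner would be too, and the diagram would
contain a cycle. The same holds with $\delta$ and $\delta'$ interchanged. So the
edges match the two pairs bijectively.

By Lemma \ref{c}, the only remaining case is that of two quadratic nodes, which is
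trivial.

\emph{Step 4: the symmetric pair.} Write $\theta_2(Y_i)=a_ie_{\tau i}$ at $g$. The
symmetry of \eqref{sym} gives $a_i=a_{\tau i}$. So
\[
\vartheta(Y_i)=a_ie_{\tau i},\qquad \vartheta(e_i)=a_i^{-1}Y_{\tau i}
\]
defines an involution of $\fr g^\C$ with $\vartheta\rho=-\rho$. The orbit of $\rho$
under the fixed group of $\vartheta$ is locally a Lagrangian section. Its map
$\theta$ equals $\vartheta|_{\fr n^-}$ along that group. Lemma \ref{rec} applies to
this section too, so $\theta_g=\vartheta|_{\fr n^-}$. Hence $\fr k_0$ lies in the
fixed algebra of $\vartheta$, and the two are equal by dimension.

Let $\fr s\supset\Ad(g)\fr k_0$ be the Lie algebra of the full stabilizer of
$\Lambda$. It preserves $D$ and the zero sets of the $\Delta_\delta$, and hence it
preserves $\Lambda_0$. So its isotropy algebra at $x$ lies in $\Ad(g)\fr t^\C$ and
fixes $\theta_g$. That algebra therefore equals $\Ad(g)\fr t_0$, and
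$\fr s=\Ad(g)\fr k_0$.

As $\Lambda$ is $*$-invariant, $\fr s=\fr k^\C$ for a symmetric pair
$(\fr g,\fr k)$. The orbit $\Ad(K)x$ is open and closed in $L$, so it equals $L$.
Finally, $L$ is Lagrangian, so $\langle x,[\fr k,\fr k]\rangle=0$. Thus the
$i\fr k$-component of $x$ is central.
\end{proof}

\section{Tightness of the examples}

\begin{proof}[Proof of sufficiency in Theorem \ref{B}]
Let $\fr a\subset\fr m$ be a maximal abelian subspace, of dimension $r$, with Weyl
group $W(\fr a)$. The isotropy algebra $\fr k_y=\fr k_{c+y}$ is abelian. So the pair
is quasi-split, and the principal $K$-orbits in $i\fr m$ have dimension $n$. Hence
$y$ is regular, and $\dim\fr k_y=\dim\fr k-\dim\fr m+r$. By Bott and Samelson
\cite{BS}, $SB(L,\Z_2)=|W(\fr a)|$.

In $c+i\fr m$, the orbit $L$ is a regular level set of $r$ basic invariants. Their
degrees have product $|W(\fr a)|$.

Suppose that $L\cap gL$ is transversal and nonempty. Then $\fr k\cap\Ad(g)\fr k$
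fixes its points, so it has dimension at most $\dim\fr k_y$. Hence the affine space
\[
\mathcal A=(c+i\fr m)\cap\Ad(g)(c+i\fr m)
\]
has dimension at most $r$. At a point $x\in L\cap gL$, the vectors of $T_xM$ lying in
$\Ad(g)i\fr m$ form the symplectic complement of $T_x(gL)$, which is $T_x(gL)$
itself. So $x$ is a nondegenerate solution of the $r$ equations on $\mathcal A$.
B\'ezout's theorem gives $\#(L\cap gL)\le|W(\fr a)|$. For $g$ near $1$, the Morse
inequalities give the opposite bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
If $c=0$, then $L$ is a real form, and it is globally tight by \cite{IIOST}.

If $c\ne0$, take a simple factor in which $c$ has a nonzero component. This factor
has a maximal torus contained in $K$, and a root $\beta$ of it with
$\beta(c)\ne0$. The function $\langle\cdot,\beta^\vee\rangle$ is a nonzero constant
on $L$. If $g$ represents the reflection in $\beta$, this function takes the
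opposite value on $gL$. So $L\cap gL=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{D}]
Let $L'\cong SO(m)$ be the set of orthogonal complex structures on $\mathbb R^{2m}$
that have a given orientation and anticommute with $\mathrm{diag}(I_m,-I_m)$. It is
a real form of $SO(2m)/U(m)$. Put
\[
L=\left\{\begin{pmatrix}J&v\\-v^t&0\end{pmatrix}:J\in L',\ |v|=1\right\}
\subset\fr{so}(2m+1).
\]
The group $SO(2m)$ is transitive on all pairs $(J,v)$ with $J$ of the given
orientation and $|v|=1$. So $L$ lies in one adjoint orbit $M$, which is of the
stated type. The symplectic form of $M$ restricts on $L$ to the pull-back of that
of $SO(2m)/U(m)$. Also $\dim L=\frac12(m^2+3m-2)=\frac12\dim M$. Thus $L$ is
Lagrangian.

Write $g=k_1ak_2$, where $k_1,k_2\in SO(2m)$ and $a$ is the rotation by a small
angle $\phi\ne0$ in the last two coordinates. Let $J_0$ be the upper left block of
$J$ of size $2m-1$, and $j$ the part of the last column of $J$ next to it. Write
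$v=(v_0,t)$. The rotation $a$ fixes $J_0$ and $t$, and it rotates $(j,v_0)$.

The block $J_0$ and the orientation determine $J$. So the points of
$k_1^{-1}L\cap ak_2L$ are given by
\[
J\in k_1^{-1}L'\cap k_2L',\qquad v_0=\pm\tan(\phi/2)\,j,\qquad
t^2=1-\tan^2(\phi/2),
\]
where the sign is fixed by the direction of the rotation. If $L\cap gL$ is
transversal, the first set is finite. It is then a transversal intersection,
because real forms are totally geodesic. By \cite{TT} it has $SB(L',\Z_2)$ points.
Hence $\#(L\cap gL)=2\,SB(L',\Z_2)=SB(L,\Z_2)$.

Since $b_2(M)=2$, the identity component of the isometry group of $M$ is covered by
$G$, by Onishchik's theorem \cite[Theorem 2]{GP}. The Lie algebra of the stabilizer
of $L$ consists of the elements whose height functions are constant on $L$. For
$m\ge3$ the group $SO(m)$ affinely spans all $m\times m$ matrices, so this algebra
is $\fr{so}(m)\oplus\fr{so}(m)$. It preserves the length of the first half of $v$,
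which is not constant on $L$. So $L$ is not homogeneous.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BG} L. Bedulli and A. Gori, Homogeneous Lagrangian submanifolds,
Comm. Anal. Geom. 16 (2008).
\bibitem{BS} R. Bott and H. Samelson, Applications of the theory of Morse to
symmetric spaces, Amer. J. Math. 80 (1958).
\bibitem{CCJ} T. Cecil, Q.-S. Chi and G. Jensen, On Kuiper's question whether taut
submanifolds are algebraic, Pacific J. Math. 234 (2008).
\bibitem{GP} C. Gorodski and F. Podest\`a, Tight Lagrangian homology spheres in
compact homogeneous K\"ahler manifolds, arXiv:1308.3670.
\bibitem{Ha} R. Hardt, Semi-algebraic local-triviality in semi-algebraic mappings,
Amer. J. Math. 102 (1980).
\bibitem{IIOST} O. Ikawa, H. Iriyeh, T. Okuda, T. Sakai and H. Tasaki, The
intersection of two real flag manifolds in a complex flag manifold,
arXiv:2507.12785.
\bibitem{IS} H. Iriyeh and T. Sakai, Tight Lagrangian surfaces in $S^2\times S^2$,
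arXiv:0809.1536.
\bibitem{Kl} S. Kleiman, The transversality of a general translate,
Compositio Math. 28 (1974).
\bibitem{Kn} F. Knop, On the set of orbits for a Borel subgroup,
Comment. Math. Helv. 70 (1995).
\bibitem{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil
theorem, Ann. of Math. 74 (1961).
\bibitem{NU} Y. Nohara and K. Ueda, Floer cohomologies of non-torus fibers of the
Gelfand--Cetlin system, J. Symplectic Geom. 14 (2016).
\bibitem{Oh} Y.-G. Oh, Tight Lagrangian submanifolds in $\C P^n$,
Math. Z. 207 (1991).
\bibitem{Pi} U. Pinkall, Curvature properties of taut submanifolds,
Geom. Dedicata 20 (1986).
\bibitem{TT} M. S. Tanaka and H. Tasaki, The intersection of two real forms in
Hermitian symmetric spaces of compact type, J. Math. Soc. Japan 64 (2012).
\bibitem{Ya} K. Yamaguchi, Differential systems associated with simple graded Lie
algebras, Adv. Stud. Pure Math. 22 (1993).
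\end{thebibliography}

\end{document}
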